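\documentclass[aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Decay chains of the double charm baryon $\Xi_{cc}^{++}$
from $\Lambda_c^+\to p\,\phi$ in the $1/N_c$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays $\Xi_{cc}^{++}\to\Sigma_c(2455)^{++}\bar K^{*0}$ and
$\Xi_{cc}^{++}\to\Sigma_c(2520)^{++}\bar K^{*0}$ feed the discovery mode
$\Lambda_c^+K^-\pi^+\pi^+$. We show that at leading order in the $1/N_c$
expansion of QCD their ten helicity amplitudes are fixed linear combinations of
the four amplitudes of the observed decay $\Lambda_c^+\to p\phi$. The derivation
uses the OZI rule and flavor symmetry for the emitted meson. It needs no quark
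model, no heavy quark limit and no factorization. We obtain a sum rule for the
three rates and the leading-order window
$12\lesssim\Gamma(\Xi_{cc}^{++}\to\Sigma_c(2455)^{++}\bar K^{*0})/
\Gamma(\Lambda_c^+\to p\phi)\lesssim33$, valid for any helicity structure. One
helicity ratio fixes the position in this window. Estimating it from lattice
form factors and factorization, we find branching ratios of $(3.9\pm0.7)\%$ and
$(1.0\pm0.2)\%$, where the errors are those of the inputs. We also derive
parameter-free relations for the angular distributions. Published quark model
amplitudes obey our relations to $10\%$, and hyperon data obey their strange
quark analog.
\end{abstract}

\maketitle

\section{Introduction}

The LHCb Collaboration discovered the $\Xi_{cc}^{++}$ in the final state
$\Lambda_c^+K^-\pi^+\pi^+$~\cite{LHCb17} and measured its lifetime to be
$256^{+24}_{-22}\pm14$~fs~\cite{LHCb18}. Its partners $\Xi_{cc}^+$ and
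$\Omega_{cc}^+$ have now been observed as well~\cite{LHCb26}. Only ratios of
$\Xi_{cc}^{++}$ branching fractions have been measured, so their absolute scale
has to come from theory.

Gutsche, Ivanov, K\"orner and Lyubovitskij~\cite{GIKL} attributed the discovery
mode to the chain
$\Xi_{cc}^{++}\to\Sigma_c^{++}(\to\Lambda_c^+\pi^+)\,\bar K^{*0}(\to K^-\pi^+)$.
They factorized the amplitude, took $C_{\rm eff}=-0.565$ from the large-$N_c$
limit, and computed the form factors in the covariant confined quark model
(CCQM). Their width of $0.21\times10^{12}\,{\rm s}^{-1}$ gave a branching ratio
of $10.5\%$, which becomes $5.4\%$ with the measured lifetime.

In this paper we apply the $1/N_c$ expansion to the baryons themselves. At large
$N_c$ a charm quark moves in the mean field of the light quarks, and a second
charm quark changes this field only at order $1/N_c$. The decaying quark
therefore behaves in the same way in the $\Xi_{cc}$ and in the $\Lambda_c$. We
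show that this holds for the complete nonleptonic amplitude, including
nonfactorizable gluon exchange and rescattering phases. Both $C_{\rm eff}$ and
the model form factors can then be replaced by data on $\Lambda_c^+\to p\phi$.
The main results are Eqs.~(\ref{HS}), (\ref{HSs}) and (\ref{rates}). Throughout,
$\Sigma_c$ denotes $\Sigma_c(2455)^{++}$ and $\Sigma_c^*$ denotes
$\Sigma_c(2520)^{++}$.

To our knowledge all previous predictions for these modes rest on hadronic
models. The CCQM analysis was extended to the $\Sigma_c^*$ in Ref.~\cite{GIKLT},
where $B(\Sigma_c\bar K^{*0})=5.61\%$. Rescattering
models~\cite{Yu,Jiang,Hu} depend on a cutoff; Ref.~\cite{Jiang} finds
$(5.40^{+5.59}_{-3.66})\%$. The idea of transferring information from the
$\Lambda_c$ has been used before. Li et al.~\cite{Li} estimated
$\Xi_{cc}^+\to\Sigma_c^*K^-$ by analogy with $\Lambda_c^+\to\Delta^{++}K^-$.
Closest to our work, Liu~\cite{Liu} assumed that form factors do not depend on
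the spectator flavors and took those of double charm baryons from lattice
results for the $\Lambda_c$. That study concerns pseudoscalar modes and treats
the nonfactorizable part in a pole approximation. Albertus, Hern\'andez and
Nieves~\cite{AHN} related the $\Xi_{cc}\to\Sigma_c^{(*)}$ form factors to each
other by heavy quark spin symmetry. Our tool is the $1/N_c$ operator expansion
of Refs.~\cite{Witten,LMR,DJM}, which has been applied to heavy baryon
masses~\cite{Jenkins} and to hyperon $\beta$ decay~\cite{DJM,FJM}.

\section{Matrix elements, helicity amplitudes and rate relations}

The relevant Hamiltonian is
\be
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}V_{cs}^*V_{uq'}\,(C_1O_1+C_2O_2),\qquad
O_1=(\bar sc)(\bar uq'),\quad O_2=(\bar uc)(\bar sq'),
\en
where each bracket is a color-singlet $V-A$ current. One has $q'=d$ for the
emission of $V=\bar K^{*0}$ and $q'=s$ for $V=\phi$. As in Ref.~\cite{GIKL} we
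describe $B_1\to B_2V$ in the $B_1$ rest frame with $B_2$ moving along $+z$, so
that $\lambda_1=\lambda_2-\lambda_V$. We put $M_\pm=M_1\pm M_2$ and
$Q_\pm=M_\pm^2-M_V^2$, and define reduced helicity amplitudes by
\be
{\cal M}_{\lambda_2\lambda_V}=\frac{G_F}{\sqrt2}V_{cs}^*V_{uq'}\,
f_VM_V\sqrt{Q_+}\;h_{\lambda_2\lambda_V}.
\label{def}
\en
This only fixes a normalization: the $h_{\lambda_2\lambda_V}$ are arbitrary
complex numbers. The factor $\sqrt{Q_+}\simeq2\sqrt{M_1M_2}$ removes the
relativistic normalization of the baryon states. The width is
\be
\Gamma=\frac{G_F^2}{32\pi}|V_{cs}V_{uq'}|^2f_V^2M_V^2\;\Phi\sum|h_{\lambda_2\lambda_V}|^2,
\qquad \Phi=\frac{|{\bf p}_2|\,Q_+}{M_1^2},\qquad
|{\bf p}_2|=\frac{\sqrt{Q_+Q_-}}{2M_1}.
\label{width}
\en
From now on $h$ refers to $\Lambda_c^+\to p\phi$. The reduced amplitudes for
$\Sigma_c\bar K^{*0}$ and $\Sigma_c^*\bar K^{*0}$ are called $H$ and $\tilde H$.

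{\it Quark flow.} The interpolating currents of the $\Xi_{cc}^{++}$ and the
$\Sigma_c^{(*)}$ contain only $c$ and $u$ fields. The $s$ and $d$ fields of
${\cal H}_{\rm eff}$ must therefore be contracted with the meson current. We call
this the emission contraction. It is averaged over all gauge fields, so it
includes every gluon exchange and also rescattering such as
$\Xi_c'\rho\to\Sigma_c\bar K^*$.

The decay $\Lambda_c^+\to p\phi$ has the same contraction, with $m_{q'}=m_s$. In
all its other contractions, including those of the $V_{cd}^*V_{ud}$ operators,
the $\phi$ current closes on itself. We make two approximations in the physical
theory. We drop these OZI-violating terms, and we neglect the dependence on
$m_{q'}$ that is left after $f_VM_V$ has been taken out in Eq.~(\ref{def}).

We now continue the emission contraction to $N=2k+1$ colors, at fixed $g_s^2N$
and fixed quark masses. For $N>3$ all the baryons contain $d$ quarks. We keep
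$q'$ as a separate valence flavor, which changes nothing at $N=3$. The weak
vertex and the meson together then remove a $c$ quark from the baryon and add a
$u$ quark. They transform as the $I_3=\frac12$ member of a doublet under the
isospin of the baryon's light quarks.

{\it Operator expansion.} The color wave function of a baryon is antisymmetric.
Its ground states can thus be labeled by colorless Bose oscillators
$q^\dagger_{a\alpha}$ and $c^\dagger_\alpha$, where $a=u,d$ and
$\alpha=\up,\dn$. We use the following standard
result~\cite{Witten,LMR,DJM,Jenkins}. Between ground-state baryons, a
color-singlet insertion on a quark line acts as
\be
\sum_{n\ge1}N^{1-n}\,{\cal O}_n ,
\label{count}
\en
where ${\cal O}_n$ is a normal-ordered $n$-body operator whose coefficients are
state independent and at most of order one. The power of $N$ arises because it
takes at least $n-1$ gluons to connect $n$ quark lines. No symmetry between
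charm and the light flavors is required.

Both four-quark operators obey this counting. For $O_1$ the path
$c\to s\to\mbox{meson current}\to q'\to u$ is a single baryon quark line with
color-singlet insertions, so Eq.~(\ref{count}) applies directly. For $O_2$ the
$c\to u$ line carries one singlet insertion, while $s$ and $q'$ form a closed
color loop that gives an overall factor $N$. Joining this loop to a baryon line
takes at least two gluons and costs $1/N^2$, which is less than
Eq.~(\ref{count}) allows. After division by $f_V\sim\sqrt N$, the reduced
amplitude is therefore $C_2$ times one series of the form (\ref{count}) plus
$C_1/N$ times another. The rest of the argument is linear and applies to each
series. We need no assumption about their relative size.

Consider a term of the series with $m$ light spectators. It contains $m+1$ light
creation operators and $m$ light annihilation operators. Together with the
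doublet index, its flavor coefficients form an $SU(2)$-invariant tensor with
$m+1$ upper and $m+1$ lower indices. Every such tensor is a linear combination of
products of Kronecker deltas. In each product one creation operator has flavor
$u$, and each of the others is contracted in flavor with an annihilation
operator. Creation operators commute, so the uncontracted one can be moved to the
left. The remaining light pairs, and the charm spectator pairs, are
\be
\sum_aq^\dagger_{a\alpha}q_{a\beta}=\tfrac12n_\ell\,\delta_{\alpha\beta}
+{\bf J}_\ell\cdot\boldsymbol\sigma_{\beta\alpha},\qquad
c^\dagger_\alpha c_\beta=\tfrac12n_c\,\delta_{\alpha\beta}
+{\bf J}_c\cdot\boldsymbol\sigma_{\beta\alpha}.
\en
Here $n_{\ell,c}$ and ${\bf J}_{\ell,c}$ are the numbers and spins of the light
and charm spectators. In particular the spin-isospin generator, whose matrix
elements are of order $N$, does not occur.

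By Eq.~(\ref{count}) each pair comes with a factor $1/N$. Since
$n_\ell=N-1-n_c$, the powers of $n_\ell/N$ can be absorbed into the coefficients.
The operators $n_c$, ${\bf J}_\ell$ and ${\bf J}_c$ are of order one on our
states. For each meson helicity the transition operator is thus
\be
{\cal T}=u^\dagger_\alpha\Big[T_0+\frac1N\big(T_1\,n_c+{\bf T}_2\cdot{\bf J}_\ell
+{\bf T}_3\cdot{\bf J}_c\big)+O(N^{-2})\Big]_{\alpha\beta}c_\beta ,
\label{T}
\en
where the $T_i$ are complex $2\times2$ matrices and $T_{1,2,3}$ are at most of
the order of $T_0$. The energy release $M_1-M_2$ is the same in the three decays
up to $O(1/N)$~\cite{Jenkins}. The differences between their recoil momenta
therefore belong to the correction terms.

The spectators in $\Lambda_c\to p$ have $n_c=0$ and ${\bf J}_\ell={\bf J}_c=0$.
This decay measures $T_0$, which is also the leading term for the $\Xi_{cc}$.

{\it Spin-flavor matrix elements.} Let
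$D^\dagger=u^\dagger_\up d^\dagger_\dn-u^\dagger_\dn d^\dagger_\up$. The light
quark state of highest weight with spin and isospin $j$ is
$|j,r\ra=(u_\up^\dagger)^{2j}(D^\dagger)^r|0\ra$. The binomial expansion of
$(D^\dagger)^r$ gives
\be
\la j,r|j,r\ra=(r!)^2\sum_{t=0}^r\frac{(t+2j)!}{t!}=\frac{r!\,(r+2j+1)!}{2j+1}.
\en
The labels $(j,r)$ are $(0,k)$ for the $\Lambda_c$, $(\frac12,k)$ for the proton,
$(\frac12,k-1)$ for the $\Xi_{cc}$ and $(1,k-1)$ for the $\Sigma_c^{(*)}$. Since
$u^\dagger_\up|j,r\ra=|j+\frac12,r\ra$, the matrix element of $u_\up^\dagger$
between normalized states is
\be
\sqrt{(N+3)/4}\quad\mbox{for }\Lambda_c\to p,\qquad
\sqrt{(N+3)/3}\quad\mbox{for }\Xi_{cc}\to\Sigma_c^{(*)}.
\en
Removing one of the two identical charm quarks gives a further factor $\sqrt2$.
The relative factor $\sqrt{8/3}$ is independent of $N$.

Write the $\Lambda_c\to p$ amplitude as a matrix in the baryon spin,
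$\sqrt{(N+3)/4}\;T_0=a+{\bf b}\cdot\boldsymbol\sigma$. Let spin 1 be that of the
decaying quark, spin 2 that of the spectator charm quark, and spin 3 the total
spin of the light spectators. At leading order the $\Xi_{cc}$ amplitudes are
\be
\sqrt{8/3}\;\la\Sigma_c^{(*)}|\,a+{\bf b}\cdot\boldsymbol\sigma_1|\Xi_{cc}\ra .
\en
The pair $(12)$ is a triplet in the initial state, and the pair $(13)$ is a
triplet in the final state. For $J_z=\frac12$,
\begin{align}
|\Xi_{cc}\ra&=\big(2|{\up\up\dn}\ra-|{\up\dn\up}\ra-|{\dn\up\up}\ra\big)/\sqrt6,\nonumber\\
|\Sigma_c\ra&=\big(|{\up\up\dn}\ra-2|{\up\dn\up}\ra+|{\dn\up\up}\ra\big)/\sqrt6,\\
|\Sigma_c^*\ra&=\big(|{\up\up\dn}\ra+|{\up\dn\up}\ra+|{\dn\up\up}\ra\big)/\sqrt3.\nonumber
\end{align}
The matrix elements of $(1,\sigma_{1z})$ are $(\frac12,\frac56)$ for the
$\Sigma_c$ and $(0,\frac{\sqrt2}3)$ for the $\Sigma_c^*$. By the Wigner-Eckart
theorem the amplitude matrices are
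\be
\Xi_{cc}\to\Sigma_c:\ \ \sqrt{\tfrac23}\,\big(a+\tfrac53\,{\bf b}\cdot\boldsymbol\sigma\big),
\qquad
\Xi_{cc}\to\Sigma_c^*:\ \ \tfrac{2\sqrt2}{3}\,{\bf b}\cdot{\bf S}^\dagger .
\label{map}
\en
The spherical components of ${\bf S}^\dagger$ are the Clebsch-Gordan coefficients
$\la\frac32m'|S^\dagger_\mu|\frac12m\ra=\la\frac12m;1\mu|\frac32m'\ra$.

The same derivation applies to the currents $\bar u\gamma_\mu c$ and
$\bar u\gamma_\mu\gamma_5c$, at equal recoil momentum. At zero recoil the ratios
$1:\frac53:\frac2{\sqrt3}$ in Eq.~(\ref{map}) agree with the spin symmetry
relations of Ref.~\cite{AHN}, which checks the spin algebra.

For $\lambda_V=0$ the matrix $a+{\bf b}\cdot\boldsymbol\sigma$ is diagonal, with
$h_{\pm\frac120}=a\pm b_z$. For $\lambda_V=\pm1$ it equals
$h_{\pm\frac12\pm1}(\sigma_x\pm i\sigma_y)/2$. Equation~(\ref{map}) then gives
all ten helicity amplitudes, up to corrections of order $1/N_c$:
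\be
H_{\pm\frac120}=\sqrt{\frac23}\;\frac{4h_{\pm\frac120}-h_{\mp\frac120}}{3},\qquad
H_{\pm\frac12\pm1}=\frac53\sqrt{\frac23}\;h_{\pm\frac12\pm1},
\label{HS}
\en
\be
\tilde H_{\pm\frac120}=\frac{2}{3\sqrt3}\big(h_{\frac120}-h_{-\frac120}\big),\qquad
\tilde H_{\pm\frac32\pm1}=\sqrt3\,\tilde H_{\pm\frac12\pm1}=\mp\frac23\,h_{\pm\frac12\pm1}.
\label{HSs}
\en

{\it Rates.} Let $y$ be the fraction of the $p\phi$ rate that comes from the
spin-independent amplitude $a$,
\be
y=\frac{|h_{\frac120}+h_{-\frac120}|^2}{2\sum|h|^2},\qquad 0\le y\le1 .
\en
The terms $a$ and ${\bf b}$ do not interfere in the spin sum. Squaring
Eqs.~(\ref{HS}) and (\ref{HSs}) and using Eq.~(\ref{width}), we find
\be
\frac{\Gamma_\Sigma}{\Gamma_\phi}=K\,\frac{\Phi_\Sigma}{\Phi_\phi}\,\frac{2(25-16y)}{27},
\qquad
\frac{\Gamma_{\Sigma^*}}{\Gamma_\phi}=K\,\frac{\Phi_{\Sigma^*}}{\Phi_\phi}\,\frac{16(1-y)}{27},
\qquad
K=\left|\frac{V_{ud}f_{K^*}M_{K^*}}{V_{us}f_\phi M_\phi}\right|^2 .
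\label{rates}
\en
The subscripts $\Sigma$, $\Sigma^*$ and $\phi$ label the three decays.
Eliminating $y$ gives a sum rule that contains only measurable quantities,
\be
\frac{\Gamma_\Sigma}{\Phi_\Sigma}-2\,\frac{\Gamma_{\Sigma^*}}{\Phi_{\Sigma^*}}
=\frac23\,K\,\frac{\Gamma_\phi}{\Phi_\phi}.
\label{sumrule}
\en
The cancellation of $y$ has the same algebraic origin as the Gamow-Teller sum
rule of nuclear physics~\cite{Ikeda}.

\section{Branching ratios and size of the corrections}

Table~\ref{kin} lists the kinematics. The three recoil momenta, which coincide in
the limit considered above, are also close in nature.

\begin{table}[htb]
\caption{Masses~\cite{PDG} and kinematical factors, in powers of GeV.}
\label{kin}
\begin{tabular}{lccccccc}
\hline
 & $M_1$ & $M_2$ & $M_V$ & $Q_+$ & $Q_-$ & $|{\bf p}_2|$ & $\Phi$\\
\hline
$\Lambda_c^+\to p\phi$ & 2.2865 & 0.9383 & 1.0195 & 9.360 & 0.778 & 0.590 & 1.057\\
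$\Xi_{cc}^{++}\to\Sigma_c\bar K^{*0}$ & 3.6216 & 2.4540 & 0.8956 & 36.11 & 0.561 & 0.622 & 1.711\\
$\Xi_{cc}^{++}\to\Sigma_c^*\bar K^{*0}$ & 3.6216 & 2.5184 & 0.8956 & 36.90 & 0.415 & 0.540 & 1.520\\
\hline
\end{tabular}
\end{table}

We take $|V_{ud}|=0.9737$ and $|V_{us}|=0.2243$~\cite{PDG}, together with
$f_{K^*}=204(7)$~MeV and $f_\phi=233(4)$~MeV~\cite{BSZ}. Then $K=11.15\pm0.86$,
and Eq.~(\ref{rates}) becomes
\be
\Gamma_\Sigma=33.4\,(1-0.64\,y)\,\Gamma_\phi,\qquad
\Gamma_{\Sigma^*}=9.50\,(1-y)\,\Gamma_\phi .
\label{num}
\en
At leading order, and for central inputs, any helicity structure gives
\be
12.0\le\frac{\Gamma_\Sigma}{\Gamma_\phi}\le33.4,\qquad
\frac{\Gamma_{\Sigma^*}}{\Gamma_\Sigma}\le\frac8{25}\,\frac{\Phi_{\Sigma^*}}{\Phi_\Sigma}=0.284 .
\label{window}
\en
The limits are attained at $y=1$ and $y=0$, so they cannot be improved from the
$p\phi$ rate alone.

We use $B(\Lambda_c^+\to p\phi)=(1.06\pm0.14)\times10^{-3}$,
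$\tau_{\Lambda_c}=202.6$~fs~\cite{PDG} and $\tau_{\Xi_{cc}^{++}}=256\pm27$~fs.
The first value predates the amplitude analysis of Ref.~\cite{BES}, and our
results scale linearly with it. The window (\ref{window}) then extends from
$1.6\%$ to $4.5\%$, and the sum rule reads
\be
B(\Sigma_c\bar K^{*0})-2.25\,B(\Sigma_c^*\bar K^{*0})=(1.6\pm0.3)\%.
\en

The parameter $y$ is an observable of $\Lambda_c^+\to p\phi$. In particular it
cannot exceed the longitudinal fraction of the $\phi$. Pending a measurement we
estimate it by factorization, which enters here for the first time and only for
ratios of amplitudes. With $\rho=\sqrt{Q_-/Q_+}$ and the helicity form factors of
Ref.~\cite{Meinel},
\be
h_{\pm\frac120}=C_{\rm eff}\,\frac{\rho M_+f_+\mp M_-g_+}{M_\phi},\qquad
h_{\pm\frac12\pm1}=-\sqrt2\,C_{\rm eff}\,(\rho f_\perp\mp g_\perp).
\label{fact}
\en
The first row of Table~\ref{ff} is the nominal lattice fit of Ref.~\cite{Meinel}
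at $q^2=M_\phi^2$, where its expansion variable is $z=0.0755$.

\begin{table}[htb]
\caption{The $\Lambda_c\to p$ form factors at $q^2=M_\phi^2$ and the amplitudes
(\ref{fact}) in units of $C_{\rm eff}$.}
\label{ff}
\begin{tabular}{lcccccccc}
\hline
 & $f_+$ & $f_\perp$ & $g_+$ & $g_\perp$ & $h_{\frac120}$ & $h_{-\frac120}$
 & $h_{\frac121}$ & $h_{-\frac12-1}$\\
\hline
Lattice~\cite{Meinel} & 0.945 & 1.664 & 0.771 & 0.781 & $-0.158$ & 1.882 & 0.426 & $-1.783$\\
CCQM~\cite{GIKLS} & 0.639 & 1.047 & 0.537 & 0.558 & $-0.127$ & 1.293 & 0.363 & $-1.217$\\
\hline
\end{tabular}
\end{table}

The lattice amplitudes give $y=0.215$. Hence
$\Gamma_\Sigma=(0.15\pm0.02)\times10^{12}\,{\rm s}^{-1}$ and
\be
B(\Xi_{cc}^{++}\to\Sigma_c\bar K^{*0})=(3.9\pm0.7)\%,\qquad
B(\Xi_{cc}^{++}\to\Sigma_c^*\bar K^{*0})=(1.0\pm0.2)\%.
\label{BR}
\en
The errors come from $B(\Lambda_c^+\to p\phi)$, the lifetime and $K$. The
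dependence on $y$ is mild: a shift of $0.1$ changes the two results by $7\%$ and
$13\%$ of their values. For narrow resonances the two chains together contribute
$(3.2\pm0.6)\%$ to $B(\Xi_{cc}^{++}\to\Lambda_c^+K^-\pi^+\pi^+)$. By
Eq.~(\ref{window}), the $\Sigma_c$ supplies more than three quarters of this sum
for any $y$. Other intermediate states may add to the four-body rate.

We have not computed the $1/N_c$ terms of Eq.~(\ref{T}). Two comparisons with
published results indicate their size.

The first uses the CCQM, in which both transitions have been calculated with
three quarks and physical baryon masses. The second row of Table~\ref{ff} follows
from Table~II of Ref.~\cite{GIKLS} through
\be
f_+=f_1^V+\frac{q^2f_2^V}{M_1M_+},\quad f_\perp=f_1^V+\frac{M_+f_2^V}{M_1},\quad
g_+=f_1^A-\frac{q^2f_2^A}{M_1M_-},\quad g_\perp=f_1^A-\frac{M_-f_2^A}{M_1}.
\en
We insert this row into Eq.~(\ref{HS}) and multiply by $\sqrt{Q_+}=6.01$~GeV to
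reach the normalization of Ref.~\cite{GIKL}. Up to an overall sign the amplitudes,
in GeV, are
\be
\begin{array}{l|cccc}
(\lambda_2,\lambda_V) & (\frac12,0) & (-\frac12,0) & (\frac12,1) & (-\frac12,-1)\\[1mm]
\hline
\mbox{from Eq.~(\ref{HS})} & 2.94 & -8.67 & -2.97 & 9.95\\
\mbox{direct calculation~\cite{GIKL}} & 3.0(1) & -9.6(4) & -3.0(3) & 10.0(5)
\end{array}
\en
Three amplitudes agree within $2\%$ and the fourth within $10\%$, with nothing
adjusted. This test covers only the factorizable part, and the two calculations
use different fits of the model parameters.

The second comparison uses data. With $c$ replaced by $s$, Eq.~(\ref{map})
becomes the known statement that $|g_1/f_1|$ is larger by a factor $5/3$ in
$\Xi^0\to\Sigma^+e\bar\nu$ than in $\Lambda\to pe\bar\nu$. The measured values
are $1.22(5)$ and $0.718(15)$~\cite{PDG}, and their ratio is $1.70(8)$.

Among the other corrections, $\phi$--$\omega$ mixing violates the OZI rule by
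about $6\%$ in the amplitude, because the mixing angle is about $0.06$ and the
$p\omega$ and $p\phi$ rates are similar~\cite{PDG}. If we also allow $10\%$ for
the $1/N_c$ terms and $10\%$ for residual flavor breaking, the sum in quadrature
gives a theory error of $\pm1.2$ on the value $3.9$ in Eq.~(\ref{BR}). The
corrections could be larger, for instance if the leading $O_1$ and $O_2$ terms
partly cancel. A generic amplitude correction of $\pm1/3$ would give the range
$1.7\%$--$6.9\%$. These theory errors are estimates and not bounds.

With $|V_{cs}|=0.9735$, the $p\phi$ rate and the lattice form factors imply
$|C_{\rm eff}|\simeq0.36$, well below $0.565$. The CCQM form factors in
Table~\ref{ff} are about two thirds of the lattice values. These two deviations
largely compensate in the rate of Ref.~\cite{GIKL}, and neither affects
Eq.~(\ref{rates}).

For completeness we estimate the $\Sigma_c\bar K^0$ mode, in the spirit of
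Ref.~\cite{Liu}. Here we do have to assume factorization with the same
$C_{\rm eff}$. The recoil momentum of $0.883$~GeV corresponds to
$q^2=0.216$~GeV$^2$ in $\Lambda_c\to p$, where $f_0=0.700$ and
$g_0=0.654$~\cite{Meinel}. Equation~(\ref{map}) gives $f_0=0.572$ and $g_0=0.890$
for $\Xi_{cc}\to\Sigma_c$. The two reduced amplitudes are
$C_{\rm eff}(M_-f_0\mp\rho M_+g_0)/M_K$. Equation~(\ref{width}) with
$f_K=156$~MeV then gives $B(\Sigma_c\bar K^0)\simeq1.0\%$.

\section{Polarization, helicity fractions and angular distributions}

We take the $\Xi_{cc}^{++}$ to be unpolarized. Let $\theta_V$ be the helicity
angle of the $K^-$ in the $\bar K^{*0}$ rest frame, and $\theta_B$ that of the
$\Lambda_c^+$ in the $\Sigma_c^{(*)}$ rest frame. In terms of the longitudinal
fraction ${\cal F}_L$ of the $\bar K^{*0}$ and the Legendre polynomial $P_2$, the
normalized meson-side distribution is
\be
W(\theta_V)=\tfrac12\big[1+(3{\cal F}_L-1)P_2(\cos\theta_V)\big].
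\en
For the $\Sigma_c$ chain the distribution in $\cos\theta_B$ is flat, and the
longitudinal polarization of the $\Lambda_c^+$ is
$P_{\Sigma_c}\cos\theta_B$~\cite{GIKL}. Equation~(\ref{HS}) and the lattice
amplitudes give
\be
{\cal F}_L=\frac{|H_{\frac120}|^2+|H_{-\frac120}|^2}{\sum|H|^2}=0.44,\qquad
P_{\Sigma_c}=\frac{\sum2\lambda_2|H_{\lambda_2\lambda_V}|^2}{\sum|H|^2}=-0.85 .
\en
The CCQM values are $0.48$ and $-0.83$~\cite{GIKL}.

For the $\Sigma_c^*$ chain let $\tilde{\cal F}_L$ and $\tilde{\cal F}_\pm$ be the
fractions with $\lambda_V=0$ and $\pm1$. By Eq.~(\ref{HSs}), the helicity
populations of the $\Sigma_c^*$ are
\be
w_{\pm3/2}=\tfrac34\tilde{\cal F}_\pm,\qquad
w_{\pm1/2}=\tfrac12\tilde{\cal F}_L+\tfrac14\tilde{\cal F}_\pm .
\en
The strong decay conserves parity, so a $\Lambda_c^+$ of helicity $\lambda$ is
produced with weight $\sum_mw_m|d^{3/2}_{m\lambda}(\theta_B)|^2$. Put
$x=\cos\theta_B$. The sum of $|d^{3/2}_{m\lambda}|^2$ over $\lambda=\pm\frac12$ is
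$\frac34(1-x^2)$ for $m=\pm\frac32$ and $\frac14(1+3x^2)$ for $m=\pm\frac12$. The
corresponding differences are $\pm\frac34x(1-x^2)$ and $\pm\frac14x(9x^2-5)$.
Hence
\be
\tilde W(\theta_B)=\frac12\Big[1+\frac{3\tilde{\cal F}_L-1}{2}\,P_2(x)\Big],\qquad
\tilde P_{\Lambda_c}(\theta_B)=\frac{(\tilde{\cal F}_+-\tilde{\cal F}_-)\,x}{4\,\tilde W(\theta_B)} .
\label{ang}
\en
The baryon-side anisotropy is thus half of the meson-side anisotropy. The lattice
amplitudes give $\tilde{\cal F}_L=0.38$ and
$\tilde{\cal F}_+-\tilde{\cal F}_-=-0.55$.

Equations~(\ref{HS}) and (\ref{HSs}) also fix the ratio of the transverse rates,
\be
\frac{(1-\tilde{\cal F}_L)\,\Gamma_{\Sigma^*}}{(1-{\cal F}_L)\,\Gamma_\Sigma}
=\frac8{25}\,\frac{\Phi_{\Sigma^*}}{\Phi_\Sigma}=0.284 .
\label{trans}
\en
Equations~(\ref{ang}) and (\ref{trans}) and the second inequality in
(\ref{window}) hold for any matrix $a+{\bf b}\cdot\boldsymbol\sigma$. They
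therefore need neither the OZI rule nor flavor symmetry. They also survive, to all
orders in $1/N_c$, every correction in Eq.~(\ref{T}) that is free of spectator
spin operators, since such terms only change this matrix. This includes the
spin-independent attraction between the two charm quarks.

\section{Summary and conclusion}

We have shown that at leading order in $1/N_c$ a single one-body operator governs
$\Lambda_c^+\to p\phi$ and $\Xi_{cc}^{++}\to\Sigma_c^{(*)}\bar K^{*0}$, whether or
not these decays factorize. This gives all ten double charm helicity amplitudes,
the sum rule (\ref{sumrule}) and the window (\ref{window}). The branching ratios
of $3.9\%$ and $1.0\%$ are normalized to a measured rate and need no hadronic
model. The terms left out at order $1/N_c$ are listed in Eq.~(\ref{T}). Their size
has been estimated but not calculated.

The angular relation (\ref{ang}) and the ratio (\ref{trans}) can be tested in the
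$\Lambda_c^+K^-\pi^+\pi^+$ sample without an absolute normalization. An angular
analysis of polarized $\Lambda_c^+\to p\phi$ decays would determine $y$ and remove
the only use of factorization in Eq.~(\ref{BR}). A lattice calculation of the
$\Xi_{cc}\to\Sigma_c$ form factors would measure the $1/N_c$ terms for the
currents directly.

\end{document}
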